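\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QZ}{\Q_p/\Z_p}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Nh}{\hat{\mathfrak{N}}}

\begin{document}
\title{On the $p$-units which generate the layers of the $\Z_p$-extensions of a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a number field satisfying Leopoldt's conjecture at $p$, with $\sqrt{-1}\in F$ if $p=2$. We give an exact formula for the Kummer radical of the $k$-th layers of the $\Z_p$-extensions of $F$ in terms of the $p$-units of one cyclotomic layer. This layer is determined by the class field theory of $F$, and we show that it cannot be lowered. Gross' conjecture is not used. The corresponding formula for the Tate kernel is unconditional.
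\end{abstract}

\section*{Introduction}

Let $F$ be a number field containing $\mu_p$, and let $\mathcal A_F\subset F^\bullet/F^{\bullet p}$ be the group of classes whose $p$-th roots lie in a $\Z_p$-extension of $F$. This radical can be studied by class field theory \cite{BP72,CK76,Gra85} or, following Greenberg \cite{Gre78}, by descent from the cyclotomic tower $F_\infty=\bigcup F_n$. The second method places $\mathcal A_F$ in a family of twisted radicals, which also contains the Tate kernel. Hutchinson \cite{Hu} and Vauclair \cite{Va06,Va08} compared the members of this family with each other. Seo \cite{Se13} enclosed $\mathcal A_F$ between two groups defined by norm conditions. Jaulent \cite{Ja} then obtained an unconditional equality, which involves a projective limit of quotients of all the multiplicative groups $F_n^\bullet$.

Movahhedi and Nguyen Quang Do \cite{MN} asked for a description by accessible parameters attached to a single, explicit layer. They used the group $\hat U'_n$ of $p$-units of $F_n$ which are universal norms locally everywhere (completed at $p$ and taken modulo roots of unity). For odd $p$, assuming Leopoldt's conjecture for $F$ and Gross' conjecture for every $F_n$, their Theorem 3.1 gives an exact sequence
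$$0\to \mathcal A'_F\to(\hat U'_n/p)^{G_n}\to X^\circ(-1)_\Gamma[p](1)\to0 .$$
Here $\mathcal A'_F$ is $\mathcal A_F$ modulo roots of unity, $X^\circ$ is the maximal finite submodule of the $p$-split unramified Iwasawa module, and $n=m+1$, where $\Gal(F_\infty/F_m)$ acts trivially on $X^\circ$. This is an upper bound for $\mathcal A'_F$. It rests on infinitely many instances of Gross' conjecture, and its level is defined at the top of the tower.

We first remove Gross' conjecture from this theorem, and extend it to every exponent $p^k$, to fields not containing $\mu_p$, and to $p=2$ when $\sqrt{-1}\in F$ (Theorem \ref{upper}). We then replace the bound by an equality, at a level which is read off from $F$. Assume Leopoldt's conjecture for $F$. Let $p^h$ and $p^t$ be the order and the exponent of the torsion of the Bertrandias--Payan module of $F$. Let $\A[p^k]$ be the radical, over $F_\infty$, of the $k$-th layers of the $\Z_p$-extensions of $F$. Theorem \ref{exact} shows that $\A[p^k]$ is generated by $p$-units of $F(\mu_{p^{k+h}})$, and that
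$$\A[p^k]=\im\Bigl((\hat U'_n/p^{k+t})(-1)^{\Gal(F_\infty/F)}\longrightarrow \hat U'_n/p^k\Bigr)
\quad\text{if }\ \mu_{p^{k+h+t}}\subset F_n .$$
If $F(\mu_p)$ already contains $\mu_{p^{k+t}}$, there is no need to climb the tower. In every other case \emph{both levels are optimal}, for all $p$, $k$ and $h\ge t\ge1$ (Theorem \ref{sharp}). More precisely, we construct fields for which, below the first level, the radical is not generated by $p$-units, and, below the second, no formula natural in the Galois module of $p$-units can describe it.

Leopoldt's conjecture remains as a hypothesis. It cannot be dropped, because the conclusion for all $k$ implies it (Proposition \ref{nec}). For the Tate kernel no conjecture is needed.

\bigskip
Throughout, $p$ is a prime and $F$ is a number field, which contains $\sqrt{-1}$ if $p=2$. Our notation is close to that of \cite{MN}.

\medskip\noindent
\begin{tabular}{rp{10.5cm}}
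$\mu(F)$ & roots of unity of $p$-power order in $F$;\\
$p^a$ & order of $\mu(F(\mu_p))$;\\
$F_n$, $F_\infty$ & $F(\mu_{p^{n+a}})$ for $n\ge0$, and $F(\mu_{p^\infty})$;\\
$\G=\Delta\times\Gamma$ & $\Gal(F_\infty/F)$, where $\Gamma=\Gal(F_\infty/F_0)$;\\
$\Gamma_n$, $G_n$ & $\Gal(F_\infty/F_n)$ and $\Gal(F_n/F_0)$;\\
$\kappa$, $\theta$ & the cyclotomic character and its restriction to $\Delta$;\\
$\gamma$ & the generator of $\Gamma$ with $\kappa(\gamma)=1+p^a$;\\
$\Lambda$, $\omega_n$ & $\Z_p[[\Gamma]]$ and $\gamma^{p^n}-1$;\\
$U_n$, $\bar U_n$ & the $p$-units of $F_n$, and $U_n\otimes\Z_p$;\\
$\tilde U_n\subset\hat U_n$ & the global, resp. everywhere local, universal norms in $\bar U_n$;\\
$A_n$, $X_\infty$ & $p$-part of the class group of the $p$-integers of $F_n$, and $\varprojlim A_n$;\\
$G_S(F)$ & Galois group of the maximal extension of $F$ unramified outside $p\infty$;\\
$\X_F$ & its maximal abelian pro-$p$-quotient.
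\end{tabular}

\medskip
A prime, as in $\bar U'_n$, denotes the quotient by roots of unity. Modules are written additively. We write $M[f]$ and $M/f$ for the kernel and cokernel of $f$ on $M$, $\Div(M)$ for the maximal divisible subgroup, and $M^*$ for the Pontryagin dual. We regard $M(i)^\G$ as the subgroup of $M$ on which $\G$ acts through $\kappa^{-i}$, and $M(i)_\G$ as the corresponding quotient.

\section{Norm subgroups and twisted radicals}

This section collects known facts in the form in which we use them. Fix $i\in\Z$ and put
$$c=\kappa(\gamma)^{-i},\qquad\tau=\gamma-c,\qquad a_i=a+v_p(i).$$
Then $M(i)^\G$ and $M(i)_\G$ are the kernel and cokernel of $\tau$ on the $\theta^{-i}$-component of $M$. Euclidean division gives
\begin{equation}\label{div}
\omega_n=(c^{p^n}-1)+\tau q_n,\qquad q_n\in\Z_p[\gamma],\qquad v_p(c^{p^n}-1)=n+a_i .
\end{equation}
We denote by $P_n\subset E_n$ and $X$ the $\theta^{-i}$-components of $\tilde U'_n\subset\hat U'_n$ and $X_\infty$. We put $r=r_2(F)$ for odd $i$, and $r=r_1(F)+r_2(F)$ for even $i$.

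\subsection{Universal norms along the tower}

By local class field theory, $\hat U_n$ is the kernel of the map
\begin{equation}\label{log}
\bar U_n\to\bigoplus_{v\mid p}\Z_p,\qquad u\mapsto(\log_pN_{F_{n,v}/\Q_p}u)_v .
\end{equation}
In particular $\hat U'_n/p^k$ embeds in $\bar U'_n/p^k$. Since $H^1(\Gamma_n,\mu_{p^\infty})=0$, the latter group embeds in $F_\infty^\bullet\otimes\QZ$ by $u\mapsto u\otimes p^{-k}$. All radicals will be compared inside this group.

\begin{prop}[Kuz'min \cite{Ku72}]\label{kuz}
The $\Z_p[G_n]$-module $P_n$ is free of rank $r$, the norm maps $P_{n+1}\to P_n$ are onto, and $E_n/P_n\simeq X^{\Gamma_n}$.
\end{prop}

\begin{proof}
We recall the cohomological argument (compare \cite{KNF96}), which also applies to $p=2$ since $F_0$ is totally imaginary. Put $Z^j=\varprojlim H^j(G_S(F_n),\Z_p(1))$, so that $Z^1=\varprojlim\bar U_n$. Codescent gives
$$0\to (Z^1)_{\Gamma_n}\to\bar U_n\to (Z^2)^{\Gamma_n}\to0,$$
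whose first term has image $\tilde U_n$. There is a compatible semi-local sequence above $p$, and $X_\infty$ is the kernel of localization on $Z^2$. Hence $\hat U_n$ is the inverse image of $X_\infty^{\Gamma_n}$.

The module $Z^1/\Z_p(1)=\varprojlim\bar U'_n$ has no nonzero $\Gamma$-invariants, and its $\Gamma_n$-coinvariants $\tilde U'_n$ are $\Z_p$-free. It is therefore $\Lambda$-free. The ranks of its components follow from Dirichlet's theorem, because $\bar U_n/\tilde U_n$ has bounded rank.
\end{proof}

As $X$ is noetherian, the submodules $X^{\Gamma_n}$ stabilize. Put
$$Y=\bigcup_nX^{\Gamma_n},$$
and let $m$ be the least integer with $Y=X^{\Gamma_m}$. The module $Y$ is finitely generated over $\Z_p$. Gross' conjecture for $F_n$ asserts that $X_\infty^{\Gamma_n}$ is finite. If it holds for all $n$, then $Y$ is the maximal finite submodule of $X$.

\begin{lemma}\label{basic}
The $P_n$ and the $E_n$ increase with $n$. Their unions $P\subset E$, viewed as discrete $\Gamma$-modules, have the following properties.

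(a) $E^{\Gamma_n}=E_n$, $P^{\Gamma_n}=P_n$ and $H^1(\Gamma_n,P)=0$.

(b) $P_n\subset\tau P_{n+k}+p^kP_{n+k}$. In particular $P=\tau P+p^kP$.

(c) $(E/P)^{\Gamma_n}=E_n/P_n$, $E=E_m+P$ and $E/P\simeq Y$.
\end{lemma}

\begin{proof}
The assertions on $E_n$ follow from (\ref{log}) and the cohomological triviality of the roots of unity. By Proposition \ref{kuz}, $P_{n+k}$ is free over $\Z_p[\Gamma_n/\Gamma_{n+k}]$ and $P_n=(\omega_{n+k}/\omega_n)P_{n+k}$. This gives (a). It also gives (b), because the value of $\omega_{n+k}/\omega_n$ at $\gamma=c$ has valuation $k$. By (a), $(E/P)^{\Gamma_n}=E_n/P_n\simeq X^{\Gamma_n}$. The group $\Gamma_m$ acts trivially on all these modules, hence on $E/P$, and (c) follows.
\end{proof}

From now on we identify $E/P$ with $Y$.

\subsection{The twisted radicals}

Let $\mathfrak M=H^1(G_S(F_\infty),\mu_{p^\infty})\subset F_\infty^\bullet\otimes\QZ$. It contains $\Nh=\varinjlim\hat U_n\otimes\QZ$. For $i\ne0$ put
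$$\A_i=\Div(\mathfrak M(i)^\G),\qquad W_i=X_\infty(i)_\G=X/\tau .$$
Poitou--Tate duality and the vanishing of $H^1(\Gamma_n,\QZ(-i))$ give
$$W_i\simeq\ker\Bigl(H^2(G_S(F),\Z_p(i+1))\to\bigoplus_{v\mid p}H^2(F_v,\Z_p(i+1))\Bigr),$$
and the local groups are finite (see \cite{Sc79}, or the proof of \cite[Theorem 3.6]{MN}). Restriction maps $H^1(G_S(F),\QZ(i+1))$ onto $\mathfrak M(i)^\G$. Its kernel is $\Hom(\Gamma,\QZ)$ if $i=-1$, and is zero otherwise. The global Euler characteristic formula therefore yields
\begin{equation}\label{corank}
\operatorname{corank}\A_i=r+\rank_{\Z_p}W_i .
\end{equation}

For $i=-1$ we write $\A=\A_{-1}$ and $W=W_{-1}$. The group $\A[p^k]$ is the Kummer radical of the extension of $F_\infty$ generated by the $k$-th layers of the $\Z_p$-extensions of $F$. If $\mu_p\subset F$, then $\A[p]=\mathcal A'_F$. Leopoldt's conjecture for $F$ is equivalent to the finiteness of $W$. When it holds,
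\begin{equation}\label{tors}
W\subset H^2(G_S(F),\Z_p)\simeq(\tor\X_F)^*\simeq\mathfrak M(-1)^\G/\A ,
\end{equation}
and $W$ is dual to the torsion of the Bertrandias--Payan module \cite{Ng86}.

For $i=1$, Tate's theorems \cite{Ta76} identify $W_1$ with the $p$-part of the wild kernel of $K_2F$, which is finite. If $\mu_p\subset F$, they also identify $\A_1[p]$ with the quotient $\mathcal T'_F$ of the Tate kernel $\{\alpha\in F^\bullet/F^{\bullet p}:\{\zeta_p,\alpha\}=0\}$ by the roots of unity (see \cite{Gre78} and \cite[\S4]{Ja}).

\section{Bounds without Gross' conjecture}

No conjecture is assumed in this section. Put $V=E\otimes\Q_p$, so that $\Nh(i)^\G=(V/E)[\tau]$, and put
$$\D=\Div(\Nh(i)^\G).$$
We use the homomorphism
$$\partial:(V/E)[\tau]\to Y/\tau=E/(P+\tau E),\qquad x\bmod E\mapsto\tau x .$$
Its kernel consists of the classes of the $x\in V$ with $\tau x\in P$.

\subsection{The upper bound}

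\begin{thm}\label{upper}
Let $i\in\Z$. Then $\ker\partial=\D$. For all $k\ge1$ and $n\ge m+k$, the map $\partial$ induces an exact sequence
$$0\to\Div(\Nh(i)^\G)[p^k]\to(\hat U'_n/p^k)(i)^\G\to (Y/\tau)[p^k]\to0 .$$
\end{thm}

\begin{proof}
Let $x\in V$ with $\tau x\in P$. By Lemma \ref{basic}(b) we can write $\tau x=\tau v+pw$ with $v,w\in P$. Then $x'=(x-v)/p$ satisfies $\tau x'\in P$ and $px'\equiv x\pmod E$. So $\ker\partial$ is divisible. Since $Y/\tau$ is finitely generated over $\Z_p$, we get $\ker\partial=\D$.

Let $z\in E$ represent an element of $(Y/\tau)[p^k]$. Then $p^kz\in P+\tau E=p^kP+\tau E$, say $p^k(z-v)=\tau u$ with $v\in P$ and $u\in E$. The class of $u/p^k$ is killed by $\tau$ and by $p^k$, and $\partial$ maps it to $z$. So the sequence is exact with $\Nh(i)^\G[p^k]$ as its middle term.

It remains to show that this group lies in $E_n/p^k$. Its elements are the classes of $u/p^k$, where $u,v\in E$ and $\tau u=p^kv$. Choose $u_1,v_1\in E_m$ congruent to $u,v$ modulo $P$. Then
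$$\tau u_1-p^kv_1\in P_m\subset\tau P_n+p^kP_n .$$
After changing $u_1$ and $v_1$ by elements of $P_n$, we have $u_1,v_1\in E_n$ and $\tau u_1=p^kv_1$. Now $u-u_1$ lies in $P$, and its class in $P/p^k$ is killed by $\tau$. By (\ref{div}) this class is killed by $\omega_n$. Since $(P/p^k)^{\Gamma_n}=P_n/p^k$ by Lemma \ref{basic}(a), we conclude that $u\in E_n+p^kE$.
\end{proof}

Suppose now that $i\ne0$. By (\ref{div}), $\tau$ is invertible on $V$. Thus $\D=(\tau^{-1}P+E)/E$, and there is an exact sequence
\begin{equation}\label{isog}
0\to Y[\tau]\to\tau^{-1}P/P\to\D\to0 .
\end{equation}
The first term is finite, since $c^{p^m}-1$ kills it. The second is the increasing union of the groups
\begin{equation}\label{layers}
\tau^{-1}P_n/P_n\simeq P_n/\tau\simeq(\Z/p^{n+a_i})^r .
\end{equation}
Hence $\D\simeq(\QZ)^r$. As $\D\subset\A_i$, formula (\ref{corank}) gives the following.

\begin{cor}\label{DA}
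For $i\ne0$, we have $\D=\A_i$ if and only if $W_i$ is finite. In particular, if $F$ satisfies Leopoldt's conjecture, then for $i=-1$ and $n\ge m+k$ there is an exact sequence
$$0\to\A[p^k]\to(\hat U'_n/p^k)(-1)^\G\to(Y/\tau)[p^k]\to0 .$$
\end{cor}

\noindent\textbf{Remark.} Take $p$ odd, $\mu_p\subset F$ and $k=1$, and assume Gross' conjecture for every $F_n$. Then $Y=X^\circ$, and we recover both parts of \cite[Theorem 3.1]{MN}. The sequence (\ref{isog}) is the one which underlies \cite[Theorem 2.1]{MN}; see also \cite{FN91,KNF96}.

\subsection{The part of the radical visible at a given level}

The intersection of $\D[p^k]$ with $\hat U'_n/p^k$ bounds $\D[p^k]$ from below. We compute the quotient at every level at which $F_n$ could carry the whole radical. The case $n=0$, $k=1$ should be compared with \cite[Theorem 2.7]{Va08} and \cite[Proposition 2.7]{MN}.

\begin{prop}\label{dev}
Let $i\ne0$ and $n+a_i\ge k$. Then
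$$\D[p^k]\big/\bigl(\D[p^k]\cap\hat U'_n/p^k\bigr)\simeq\bigl(p^{n+a_i-k}\,Y[\tau]+\omega_nY\bigr)\big/\omega_nY .$$
\end{prop}

\begin{proof}
Consider $\partial_n:(V/E)[\omega_n]\to Y/\omega_n$, $x\mapsto\omega_nx$. Its kernel consists of the classes of the $x\in V$ with $\omega_nx\in P$. Since $H^1(\Gamma_n,P)=0$, such an $x$ lies in $P+V^{\Gamma_n}$. Therefore $\ker\partial_n=E_n\otimes\QZ$.

The elements of $\D[p^k]$ are represented by the $x=u/p^k$ with $u\in E$ and $\tau u\in p^kP$. By Lemma \ref{basic}(b), the classes of these $u$ in $Y$ fill up $Y[\tau]$. By (\ref{div}),
$$\omega_nx=\frac{c^{p^n}-1}{p^k}\,u+q_n\tau x ,$$
where the first term is in $E$ and the second is in $P$. So $\partial_n$ is defined on $\D[p^k]$, and maps it onto the image of $p^{n+a_i-k}Y[\tau]$.
\end{proof}

\section{Exact description of the radical}

\subsection{A level determined by the base field}

We now eliminate the asymptotic invariants $Y$ and $m$.

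\begin{lemma}\label{index}
If $W_i$ is finite, then $Y/\tau$ embeds in $W_i$, and $|Y[\tau]|\le|W_i|$.
\end{lemma}

\begin{proof}
We first show that $X/Y$ has no nonzero finite submodule. If $X_1/Y$ is finite, then so is its quotient $\omega_mX_1$. This is killed by $\omega_n/\omega_m$ for large $n$, so $X_1\subset X^{\Gamma_n}=Y$.

The torsion $\Lambda$-module $X/Y$ has finite $\tau$-cokernel, hence finite $\tau$-kernel. This kernel is therefore zero, and $Y/\tau\to X/\tau$ is injective. Finally, let $Y^\circ$ be the $\Z_p$-torsion of $Y$. As $\tau$ is injective on $Y/Y^\circ$, we have $|Y[\tau]|=|Y^\circ[\tau]|=|Y^\circ/\tau|\le|Y/\tau|$.
\end{proof}

\begin{thm}\label{exact}
Let $i\ne0$. Suppose that $W_i$ is finite, of order at most $p^h$ and killed by $p^t$. Let $k\ge1$ and $n\ge0$.

(a) If $n+a_i\ge k+h$, then $\A_i[p^k]\subset\hat U'_n/p^k$. More precisely,
$$\A_i[p^k]=\{u\otimes p^{-k}:\ u\in E_n,\ \tau u\in p^kP_n\}.$$

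(b) If $n+a_i\ge k+h+t$, then
$$\A_i[p^k]=\im\Bigl((\hat U'_n/p^{k+t})(i)^\G\longrightarrow\hat U'_n/p^k\Bigr).$$

(c) If $a_i\ge k+t$, then $\A_i[p^k]=(\hat U'_0/p^k)(i)^\G$.
\end{thm}

\begin{proof}
By Corollary \ref{DA} and Lemma \ref{index},
\begin{equation}\label{kill}
\A_i=\D,\qquad p^hY[\tau]=0,\qquad p^tY\subset\tau Y .
\end{equation}

(a) The right-hand side lies in $(\ker\partial)[p^k]=\D[p^k]$. Conversely, by (\ref{isog}), an element of $\D[p^k]$ comes from an element of $\tau^{-1}P/P$ killed by $p^{k+h}$. By (\ref{layers}), it is represented by some $x\in\tau^{-1}P_n$. Then $u=p^kx$ lies in $E^{\Gamma_n}=E_n$, and $\tau u\in p^kP_n$.

(b) Applying (a) with $k+t$ in place of $k$, we get
$$\D[p^{k+t}]\subset(\hat U'_n/p^{k+t})(i)^\G\subset\Nh(i)^\G[p^{k+t}].$$
Inside $F_\infty^\bullet\otimes\QZ$, the reduction map in the statement is multiplication by $p^t$. It sends the first group onto $\D[p^k]$, because $\D$ is divisible. It sends the third into $\D[p^k]$, because $\partial$ embeds $\Nh(i)^\G/\D$ in $Y/\tau$.

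(c) Here $\tau\equiv\omega_0\pmod{p^{t+1}}$, so $p^tY\subset\omega_0Y+p^{t+1}Y$. By Nakayama's lemma, $p^tY\subset\omega_0Y$. Proposition \ref{dev} with $n=0$ now gives $\D[p^k]\subset E_0/p^k$. Moreover $Y/\omega_0$ is finite, hence so is $Y^\Gamma=E_0/P_0$. Thus $E_0$ has rank $r$, and both groups have order $p^{kr}$.
\end{proof}

\noindent\textbf{Remarks.} (i) The proof uses $h$ and $t$ only through (\ref{kill}). If Gross' conjecture holds along the tower and $p^e$ kills $X^\circ$, one may therefore also take $h=t=e$. Part (c) then becomes the known coincidence of the twisted radicals \cite{Gre78,Hu,Va06}, \cite[Corollary 3.2]{MN}.

(ii) Twisted norms of universal norms, which are behind (a), are used in \cite[Section 4.1]{MN} when $X^\circ$ has order $p$. Formula (b) requires no knowledge of $X^\circ$ or of the global universal norms.

\subsection{First layers and the Tate kernel}

For first layers, the result can be stated with ordinary $p$-units.

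\begin{cor}\label{first}
Suppose that $\mu_p\subset F$.

(a) Assume Leopoldt's conjecture for $F$. Let $p^h$ and $p^t$ be the order and the exponent of $\tor\X_F$, and let $n\ge\max(0,h+t+1-a)$. For $\alpha\in F^\bullet$, the field $F(\sqrt[p]{\alpha})$ lies in a $\Z_p$-extension of $F$ if and only if $\alpha\in uF_n^{\bullet p}$ for some $u\in U_n$ such that
$$\gamma(u)/u^{1+p^a}\in\mu(F_n)\,U_n^{\,p^{t+1}} .$$

(b) Let $p^h$ and $p^t$ be the order and the exponent of the $p$-part of the wild kernel of $F$, and let $n\ge\max(0,h+t+1-a)$. Then, unconditionally, $\mathcal T'_F$ is the image of $(\hat U'_n/p^{t+1})(1)^\Gamma$ in $\hat U'_n/p$.
\end{cor}

\begin{proof}
By (\ref{tors}) and Theorem \ref{exact}(a), the group $(\bar U'_n/p^{t+1})(-1)^\Gamma$ lies between $\A[p^{t+1}]$ and $\mathfrak M(-1)^\Gamma[p^{t+1}]$. By (\ref{tors}) again, multiplication by $p^t$ maps it onto $\A[p]$. This is (a), written additively. Part (b) is Theorem \ref{exact}(b) for $i=k=1$.
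\end{proof}

Under Leopoldt's conjecture, $\tor\X_F$ is computed from ray class groups of $F$ of $p$-power conductor. So (a) is a finite test whose size is known in advance. The next statement, essentially contained in \cite{Gre78}, explains why the conjecture must be assumed.

\begin{prop}\label{nec}
If $\A[p^k]$ is generated by $p$-units of $F_\infty$ for every $k$, then $F$ satisfies Leopoldt's conjecture.
\end{prop}

\begin{proof}
Choose $j$ such that $\Gamma_j$ fixes every $p$-adic prime of $F_\infty$. By (\ref{log}), $\omega_j\bar U_n\subset\hat U_n$ for all $n$. On the divisible group $\A$, the element $\omega_j$ acts as a nonzero scalar. So $\A=\omega_j\A\subset\Nh$. Hence $\A=\D$, and $W$ is finite by Corollary \ref{DA}.
\end{proof}

\section{Study of an extremal family}

In this section $i=-1$, so that $c=1+p^a$ and we work with $\theta$-components.

\begin{thm}\label{sharp}
Let $p$ be a prime, $a\ge1$ (with $a\ge2$ if $p=2$), and $h\ge t\ge1$. There are infinitely many number fields $F$ with this value of $a$, satisfying Leopoldt's conjecture, such that $W$ has order $p^h$ and exponent $p^t$, and such that the following holds for all $k\ge1$ with $k+t>a$ and all $n\ge0$.

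(a) If $n+a<k+h$, then $\A[p^k]\not\subset\bar U'_n/p^k$.

(b) If $k+h\le n+a<k+h+t$, then some $\G$-endomorphism of $\bar U'_n$ preserves $\hat U'_n$ but does not preserve the subgroup $\A[p^k]$ of $\bar U'_n/p^k$.

\noindent If $p$ is regular, these fields can be chosen to contain $\mu_p$.
\end{thm}

The right-hand side of Theorem \ref{exact}(b) is stable under such endomorphisms, whatever exponent is used in place of $t$. So is every subgroup formed from $\bar U'_n$ and $\hat U'_n$ by means of norms, twisted invariants and powers. None of them can equal $\A[p^k]$ in the range (b).

\subsection{A finite module}

Write $\Lambda=\Z_p[[\tau]]$. Let $I_j$ be the ideal generated by the monomials $p^x\tau^y$ with $x+ty\ge j$. Put
$$I=I_h,\qquad M=\Hom(\Lambda/I,\QZ),$$
with the action $(\lambda f)(z)=f(\lambda z)$.

\begin{lemma}\label{module}
(a) The group $M/\tau$ has order $p^h$ and exponent $p^t$. The group $M[\tau]$ is cyclic of order $p^h$, and its image in $M/\tau$ has order $p^t$.

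(b) We have $q_n\in I_n$ and $\omega_n\in I_{n+\min(a,t)}$.
\end{lemma}

\begin{proof}
(a) The map $M[\tau]\to M/\tau$ is dual to
$$(\Lambda/I)[\tau]=I_{h-t}/I_h\longrightarrow\Lambda/(I,\tau)=\Z/p^h .$$
These two groups have the same order, since $\Lambda/I$ is finite. The first is killed by $p^t$, and the image is generated by $p^{h-t}$.

(b) We have $q_n=\sum_{j=1}^{p^n}\binom{p^n}{j}c^{p^n-j}\tau^{j-1}$, and $v_p\binom{p^n}{j}=n-v_p(j)\ge n-(j-1)$. So $q_n\in I_n$. The second assertion follows from (\ref{div}).
\end{proof}

\subsection{Construction of the fields}

Ozaki \cite{Oz04} realized every finite $\Lambda$-module as the unramified Iwasawa module of a totally real field. We need $M$ to occur as a $\theta$-component of $X_\infty$. We obtain this by an argument of the same kind, combining genus theory, Chebotarev's theorem and stabilization in the tower.

\begin{lemma}\label{fields}
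There are infinitely many totally imaginary fields $F$, with the given value of $a$, such that $X\simeq M$ and $\bar U_n^\theta=\hat U_n^\theta$ for all $n$. If $p$ is regular, they can be chosen to contain $\mu_p$.
\end{lemma}

\begin{proof}
Fix a presentation $\Lambda^{d'}\to\Lambda^d\to M\to0$. We treat two cases together:
\begin{center}
(I) $p$ is odd and $B_0=\Q(\sqrt{-1})$;\qquad (II) $p$ is regular or $p=2$, and $B_0=\Q(\mu_{2p})$.
\end{center}
In both cases, the maximal $p$-ramified pro-$p$-extension of $B_0$ has a free pro-$p$ Galois group, of rank $r_2(B_0)+1\ge2$.

\medskip\noindent\emph{The base field.}
Let $B$ be the compositum of a layer of the cyclotomic $\Z_p$-extension of $B_0$ and a layer of a linearly disjoint $\Z_p$-extension. We choose them so that $|\mu(B(\mu_p))|=p^a$ and $\rho:=r_2(B)\ge d+d'$. By Schreier's formula, $\X_B\simeq\Z_p^{\rho+1}$. In particular $B$ satisfies Leopoldt's conjecture. The tower $K_n=B(\mu_{p^{n+a}})$ has the following property:
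\begin{quote}
$(*)$ in case (I), $\theta\ne1$ and $\Delta$ fixes all the $p$-adic primes of the tower; in case (II), each layer has only one $p$-adic prime.
\end{quote}
Indeed, in case (I) the ramification indices of $p$ in $B$ are powers of $p$. In case (II), $p$ is totally ramified in every $p$-ramified $p$-extension of $B_0$.

For any cyclotomic tower satisfying $(*)$ we have
\begin{equation}\label{control}
\bar U_n^\theta=\hat U_n^\theta,\qquad A_n^\theta\simeq X/\omega_n .
\end{equation}
The first equality follows from (\ref{log}), together with the product formula in case (II). For the second, $A_n$ is the quotient of an abelian extension of $\Gamma_n$ by $(X_\infty)_{\Gamma_n}$ by the decomposition groups above $p$, and each of these injects into $\Gamma_n$. In case (I), these groups and $\Gamma_n$ have trivial $\theta$-component. In case (II), there is only one of them, and it maps onto $\Gamma_n$.

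By (\ref{tors}), the module $W$ of $B$ is zero. So the module $X$ of $B$ is zero, by Nakayama's lemma. By (\ref{control}) and Proposition \ref{kuz}, $A(K_n)^\theta=0$ and $\bar U'(K_n)^\theta$ is $\Z_p[G_n]$-free of rank $\rho$.

\medskip\noindent\emph{The auxiliary primes.}
Choose $N\ge e\ge1$ such that $p^e$ and $\omega_{N-1}$ kill $M$. Put $\bar R=(\Z/p^e)[G_N]$ and $\mathcal U=\bar U(K_N)^\theta$. Let $\varepsilon_1,\dots,\varepsilon_\rho\in\mathcal U$ be a basis modulo roots of unity. Let $\Omega/K_N$ be the Kummer extension with radical $\mathcal U/p^e$; it is unramified outside $p$.

Let $\mathfrak q\nmid p$ be a prime of $B$ which splits completely in $K_N$, and choose $\mathfrak Q\mid\mathfrak q$. The power residue symbol at $\mathfrak Q$ identifies the $\theta$-component of $(\mathcal O_{K_N}/\mathfrak q)^\bullet/p^e$ with $\bar R$, once a generator of $\mu_{p^e}$ is fixed. Under the bijections
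$$\Hom_{G_N}(\mathcal U,\bar R)\simeq\Hom(\mathcal U,\mu_{p^e})\simeq\Gal(\Omega/K_N),$$
reduction modulo $\mathfrak q$ corresponds to the Frobenius element of $\mathfrak Q$. By Chebotarev's theorem, every $G_N$-linear map $\mathcal U\to\bar R$ is therefore the reduction map at infinitely many $\mathfrak q$.

Choose distinct primes $\mathfrak q_1,\dots,\mathfrak q_d$ such that the reduction map $\mathcal U\to\bar R^d$ kills the roots of unity and $\varepsilon_1,\dots,\varepsilon_d$, and sends the other $\varepsilon_j$ to generators of $\ker(\bar R^d\to M)$. Let $H/K_N$ be the largest abelian extension of exponent dividing $p^e$ which is split at $p$, is unramified outside the $\mathfrak q_j$, and has a Galois group on which $\Delta$ acts by $\theta$. Since $A(K_N)^\theta=0$, class field theory gives $\Gal(H/K_N)\simeq M$. This group is generated by the inertia groups above the $\mathfrak q_j$, so $H\cap\Omega=K_N$.

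We can thus choose further distinct primes $\mathfrak l_1,\dots,\mathfrak l_d$, split in $K_N$, and primes $\mathfrak L_j\mid\mathfrak l_j$, with two properties. The Frobenius elements of the $\mathfrak L_j$ generate the $\Lambda$-module $\Gal(H/K_N)$. The reduction map at $\mathfrak l_j$ kills the roots of unity and is the coordinate along $\varepsilon_j$. The cokernel of $\mathcal U\to\bar R^{2d}$ is then still $M$. So $H$ does not grow if we also allow ramification at the $\mathfrak l_j$. Let $\Sigma$ be the set of these $2d$ primes of $B$.

\medskip\noindent\emph{The field $F$.}
Let $\X_{B,\Sigma}$ be the analogue of $\X_B$ with ramification also allowed at $\Sigma$. Leopoldt's conjecture for $B$ gives an exact sequence
$$0\to\bigoplus_{v\in\Sigma}\mu(B_v)\to\X_{B,\Sigma}\to\X_B\to0,$$
which splits because $\X_B$ is free. Hence there is a character $\chi:\X_{B,\Sigma}\to\Z/p^e$ which is onto on each $\mu(B_v)$.

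In case (II), the $p$-adic decomposition group maps onto $\X_B$, which has rank at least $2$. After adding a character of $\X_B$ to $\chi$, we may assume that $\chi\bmod p$ and the character of $K_1/B$ are independent on this decomposition group.

Let $F/B$ be the cyclic extension defined by $\chi$, and $G$ its Galois group. It is totally ramified at $\Sigma$, hence linearly disjoint from the tower of $B$. So $F$ has the same $a$, and $F_n=FK_n$. This tower satisfies $(*)$: in case (I) because $G$ is a $p$-group, and in case (II) by the choice of $\chi$.

\medskip\noindent\emph{Its class group.}
Put $C=A(F_N)^\theta$. The extension $HF_N/F_N$ is split at $p$, and unramified by Abhyankar's lemma. Also $H\cap F_N=K_N$, as one sees at $\mathfrak l_1$. Hence $C_G$ maps onto $\Gal(H/K_N)\simeq M$.

To see that this map is injective, let $H'/F_N$ be the class field of $C_G$. It is abelian over $K_N$ because $G$ is cyclic. The $p$-adic decomposition groups in $\Gal(H'/K_N)$ inject into $G$. In case (I), let $H''$ be the field fixed by the $\Delta$-invariant part of $\Gal(H'/K_N)$; by $(*)$, this part contains the decomposition groups. In case (II), let $H''$ be the field fixed by the unique decomposition group. In both cases $H''/K_N$ is split at $p$, unramified outside $\Sigma$, and has Galois group $C_G$. Since $A(K_N)^\theta=0$, this group is generated by inertia groups, whose orders divide $p^e$. So $H''\subset H$, and $C_G\simeq M$.

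The primes of $F_N$ above the $\mathfrak L_j$ are fixed by $G$. Their classes generate $C_G$ over $\Z_p[G_N]$, hence generate $C$ over $\Z_p[G\times G_N]$ by Nakayama's lemma. Thus $G$ acts trivially on $C$, and (\ref{control}) gives $X/\omega_N\simeq C\simeq M$. Since $\omega_{N-1}$ kills $M$, we get $\omega_{N-1}X=\omega_NX$. By Nakayama's lemma this module is zero, so $X\simeq M$. Varying $\Sigma$ gives infinitely many fields.
\end{proof}

\subsection{Optimality of the two levels}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $F$ as in Lemma \ref{fields}. Then $Y=X\simeq M$, and $E_n$ is the whole $\theta$-component of $\bar U'_n$. By Lemma \ref{module}, $W=X/\tau$ has order $p^h$ and exponent $p^t$. Hence Leopoldt's conjecture holds for $F$, and $\A=\D$.

\medskip
(a) If $n+a<k$, then $\Gamma_n$ acts nontrivially on $\A[p^k]\simeq(\Z/p^k)^r$, and we are done. Suppose that $n+a\ge k$. By Proposition \ref{dev}, we must show that $p^{n+a-k}M[\tau]\not\subset\omega_nM$. By duality, this means that $p^{n+a-k}(\Lambda/I)[\omega_n]$ has nonzero image in $\Lambda/(I,\tau)=\Z/p^h$.

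Put $w=\min(a,t)$. By Lemma \ref{module}(b), $(\Lambda/I)[\omega_n]$ contains $p^{\max(0,h-n-w)}$. Its product with $p^{n+a-k}$ has valuation
$$\max(n+a-k,\ h+a-k-w).$$
This is less than $h$, because $n+a<k+h$ and $a<k+w$.

\medskip
(b) Put $R=\Z_p[G_n]$ and $J=\{z\in R\otimes\Q_p: Iz\subset R\}$. We first describe $E_n$. The submodule $E_n/P_n\simeq M[\omega_n]$ of $P_n\otimes\QZ$ has dual $R/IR$. So the free $R$-module $\Hom(P_n,\Z_p)$ maps onto this cyclic module. As $R$ is local, it has a basis all of whose members but the first map to zero. In the dual basis, $E_n/P_n$ lies in the first factor $R\otimes\QZ$. It is killed by $I$, so a comparison of orders shows that it equals $J/R$. Thus
$$P_n=R\oplus R^{r-1}\ \subset\ E_n=J\oplus R^{r-1}.$$

Put $b=n+a-h$ and $s=k+t-1$. Our assumptions give $k\le b\le s$, $s\ge t$ and $s\ge a$. We claim that $\varphi=p^s\tau^{-1}\in R\otimes\Q_p$ preserves $IR$. If $y\ge1$, it sends a generator $p^x\tau^y$ of $I$ to $p^{x+s}\tau^{y-1}$, which is in $I$ since $s\ge t$. By (\ref{div}), it sends $p^h$ to a unit multiple of $p^{s-b}q_n$. By Lemma \ref{module}(b), this lies in $I_{s-b+n}=I_{h+s-a}\subset I$. The claim follows, and so $\varphi J\subset J$. Extend $\varphi$ by zero on $R^{r-1}$ and on the other components of $\bar U'_n$. This gives a $\G$-endomorphism which preserves $\hat U'_n$.

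Now let $u=p^b\tau^{-1}\in R\otimes\Q_p$. Since $R/\tau\simeq\Z/p^{n+a}$, its order modulo $R$ is $p^h$. As $\tau u\in R$, we have $u\in J$, and its class in $Y$ generates the cyclic group $Y[\tau]$. The element $z=u/p^k$ satisfies $\tau z=p^{b-k}\in P_n$, so its class lies in $\A[p^k]$. On the other hand, $\partial(\varphi z)$ is the class of
$$p^sz=p^{t-1}u$$
in $Y/\tau$. This class is nonzero by Lemma \ref{module}(a). Hence $\varphi z\notin\ker\partial=\A$.
\end{proof}

\noindent\textbf{Remarks.} (i) If $t=h\ge a$, then $X\simeq(\Z/p^h)(1)$ and $m=h-a$. Part (a) shows that the level $m+k$ in Theorem \ref{upper} is also optimal. For regular odd $p$, this includes the level $m+1$ of \cite[Theorem 3.1]{MN}.

(ii) For odd $p$, take $a=t=k=1$. Then $W$ is killed by $p$, and yet the first layers of the $\Z_p$-extensions are not all generated by $p$-units of $F_n$ until $n=h$. So the level cannot be bounded in terms of the exponent of $W$ alone.

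\end{document}
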